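\documentclass[12pt, a4paper, reqno, oneside]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[A short proof of a nonsolvability criterion]{A short proof of a nonsolvability criterion\\ for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Vasil'ev, Grechkoseeva, and Zhurtov proved that a finite group is nonsolvable if, for some four primes, the product of any two of them is an element order and the product of any three is not. We give a short proof of this criterion. It needs neither a minimal counterexample nor a theorem of Hall--Higman type. Apart from textbook facts, its only tool is the observation that an element of prime order without fixed points on a module cannot move the eigenspaces of an abelian group that it normalizes.
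\end{abstract}

\maketitle

\section*{Introduction}

All groups in this paper are finite. For a group $G$, we write $\pi(G)$ for the set of primes dividing $|G|$ and $\omega(G)$ for the \emph{spectrum} of $G$, that is, the set of orders of its elements. To show that a nonsolvable group is determined by its spectrum, one has to rule out, among others, the solvable groups with the same spectrum. Our purpose is to give a simpler proof of the following criterion, which Wang, Vasil'ev, Grechkoseeva, and Zhurtov \cite[Theorem~1]{WVGZ} obtained for this task.

\begin{theorem}\label{th:criterion}
Let $G$ be a finite group and let $\sigma\subseteq\pi(G)$ consist of at least four primes. Assume that
\begin{enumerate}
\item[(1)] $pq\in\omega(G)$ whenever $p,q\in\sigma$ are distinct;
\item[(2)] $pqr\notin\omega(G)$ whenever $p,q,r\in\sigma$ are pairwise distinct.
\end{enumerate}
Then $G$ is nonsolvable. In particular, $|G|$ is even.
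\end{theorem}

The last assertion follows from the first by the Feit--Thompson theorem \cite{FT}, which plays no other role here.

\begin{rem}
Three primes do not suffice \cite[Remark~1]{WVGZ}. For example, the direct product of the dihedral groups of orders $6$ and $10$ has elements of orders $6$, $10$, and $15$, but none of order $30$.
\end{rem}

\begin{rem}
Two special cases were known before \cite{WVGZ}. Zhang's bound \cite[Theorem~1]{Zha} covers the case $|\sigma|\geqslant6$, and Gorshkov and Maslova \cite[Proposition~1]{GM} treated the case where $p\nmid q-1$ for all $p,q\in\sigma$. For recent work on the number of primes dividing the element orders of a solvable group, see~\cite{JK}.
\end{rem}

Let $t(L)$ be the largest size of a subset of $\pi(L)$ in which no two distinct primes have their product in $\omega(L)$. If such a subset has at least four elements, then it satisfies Conditions 1 and 2 in $L\times L$. This gives the form in which the criterion is usually applied.

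\begin{corollary}[{\cite[Corollary~2]{WVGZ}}]
If $t(L)\geqslant4$, then no solvable group has the same spectrum as $L\times L$.
\end{corollary}

The criterion was used to solve the recognition problem for the direct squares of the Suzuki groups in \cite{WVGZ}, and for those of the small Ree groups and $J_1$ in \cite{LMVW}. These applications depend only on its statement, and we do not revisit them.

The only earlier proof of Theorem~\ref{th:criterion} that we know of is the original one. It takes a minimal counterexample and shows that certain normal subgroups of its Hall subgroups are Sylow subgroups of prime exponent, using the description of $p$-groups whose characteristic abelian subgroups are cyclic. It then goes through the possible Fitting subgroups of three nested Hall subgroups, applying several times a version \cite[Lemma~3.6]{Vas} of the Hall--Higman theorem~\cite{HH}.

We do not determine the structure of any of these subgroups. The Hall--Higman theorem is replaced by the elementary Lemma~\ref{l:key}, which concerns an element of prime order normalizing an \emph{abelian} group. Two things make this possible. First, the lemma does not require the orders of the element and of the abelian group to be coprime, so it can be used inside a nonabelian $r$-group. Second, in all other places it is enough to apply it to minimal normal subgroups, centers, and cyclic centralizers.

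Several ideas are taken from \cite{WVGZ}: Items 1 and 2 of Lemma~\ref{l:basic}, the use of a noncyclic Fitting subgroup, the separate treatment of two commuting normal subgroups (with the triple of elements $x,y,xy$), and the handling of involutions. Lemma~\ref{l:key} is the classical argument behind the fixed point lemma for Frobenius groups (cf.\ \cite[Lemma~1]{Maz}), and Lemma~\ref{l:higman} is due to Higman \cite[Theorem~1]{Hig}. We prove all of these below, so the only results quoted in the proof of nonsolvability are from the textbooks \cite{Gor,Hup}.

The paper has two sections. The first contains four general lemmas, and the second contains the proof of Theorem~\ref{th:criterion}.

\section{Preliminaries}

We write $\Z_p^2$ for the elementary abelian group of order $p^2$ and $X^\#$ for the set of nonidentity elements of a group $X$. The center, the Frattini subgroup, and the Fitting subgroup of $X$ are $Z(X)$, $\Phi(X)$, and $F(X)$. Hall's theorem \cite[Theorem~6.4.1]{Gor} is used without reference: for every set $\pi$ of primes, a solvable group has a Hall $\pi$-subgroup, and every $\pi$-subgroup is conjugate to a subgroup of it.

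\begin{lemma}\label{l:standard}
Let $P$ be a nontrivial $p$-group.
\begin{enumerate}
\item[(1)] If $E\simeq\Z_r^2$ acts on $P$, where $r\neq p$, then $P=\langle C_P(e)\mid e\in E^\#\rangle$.
\item[(2)] If a $p'$-group $X$ acts on $P$, then $C_{P/\Phi(P)}(X)$ is the image of $C_P(X)$. In particular, if $X$ centralizes $P/\Phi(P)$, then it centralizes $P$.
\item[(3)] If $p$ is odd and $P$ is noncyclic, then $P$ has a normal subgroup isomorphic to $\Z_p^2$.
\item[(4)] If $P$ does not include $\Z_p^2$, then $P$ has a unique subgroup of order $p$, and either $P$ is cyclic or $p=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Items 1 and 2, see \cite[Theorems~5.3.16 and 5.3.15]{Gor}; for Item 3, see \cite[III.7.5]{Hup}. Item 4 follows from Item 3 and the fact that a central subgroup of order $p$ and any other subgroup of order $p$ generate $\Z_p^2$.
\end{proof}

\begin{lemma}\label{l:key}
Let a $p'$-group $A\langle x\rangle$ act on a $p$-group $P$, where $A$ is an abelian normal subgroup and $x$ has prime order. If $C_P(x)=1$, then $[A,x]$ centralizes $P$. If, in addition, $C_A(x)=1$, then $A$ centralizes $P$.
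\end{lemma}

\begin{proof}
Let $V$ be the module obtained from $P/\Phi(P)$ by extending scalars to an algebraically closed field. By Lemma~\ref{l:standard}(2), $x$ fixes no nonzero vector of $V$. The space $V$ is the direct sum of the common eigenspaces of $A$, and $x$ permutes them. If $x$ moved one of them, say $W$, then $W,Wx,\dots,Wx^{|x|-1}$ would be distinct, and $w+wx+\dots+wx^{|x|-1}$ would be a nonzero fixed vector for $0\neq w\in W$. So $x$ leaves every eigenspace invariant. Since $A$ acts on each of them by scalars, $[A,x]$ centralizes $V$, and hence $P$. Finally, if $C_A(x)=1$, then the map $a\mapsto[a,x]$ is injective on $A$, and so $[A,x]=A$.
\end{proof}

\begin{lemma}\label{l:higman}
A solvable group $X$ with $|\pi(X)|\geqslant3$ has an element whose order is a product of two distinct primes.
\end{lemma}

\begin{proof}
Let $P$ be a minimal normal subgroup of $X$, say a $p$-group, and let $Y$ be a Hall $p'$-subgroup. Let $Q$ be a minimal normal subgroup of $Y$, say a $q$-group, and let $x\in Y$ have prime order different from $q$. If $C_P(x)\neq1$ or $C_Q(x)\neq1$, we are done. Otherwise $Q$ centralizes $P$ by Lemma~\ref{l:key}, and $pq\in\omega(X)$.
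\end{proof}

\begin{lemma}\label{l:noncyclic}
Let $X\neq1$ be a solvable group whose Sylow $p$-subgroups are noncyclic for all $p\in\pi(X)$. Then $X$ has a noncyclic normal subgroup of prime power order.
\end{lemma}

\begin{proof}
If not, $F=F(X)$ is cyclic. As $C_X(F)\leqslant F$ \cite[Theorem~6.1.3]{Gor}, the quotient $X/F$ embeds in the abelian group $\Aut F$, so $X$ is supersolvable. Then the Sylow subgroup of $X$ for the largest prime in $\pi(X)$ is normal \cite[VI.9.1]{Hup}, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{th:criterion}}

Assume that $G$ is solvable. Conditions 1 and 2 are inherited by a Hall subgroup for any four primes in $\sigma$. So we may assume that $\sigma=\pi(G)=\{p,q,r,s\}$; the names of the four primes will be assigned as we go. By Condition 2, no element of $G$ has order divisible by three primes.

\begin{lemma}\label{l:basic}
Let $x\in G$ have prime order $t$.
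\begin{enumerate}
\item[(1)] $\pi(C_G(x))\neq\pi(G)$.
\item[(2)] A Sylow $t$-subgroup of $G$ includes $\Z_t^2$.
\item[(3)] Let $t,u,v$ be distinct primes, let $D\simeq\Z_u^2$ be a subgroup of $C_G(x)$, and let $T$ be a $v$-subgroup of $G$ normalized by $x$ and $D$. Then $C_T(x)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise Lemma~\ref{l:higman}, applied to a Hall $t'$-subgroup of $C_G(x)$, gives an element whose product with $x$ violates Condition 2.

(2) Otherwise all subgroups of order $t$ in $G$ are conjugate by Lemma~\ref{l:standard}(4). Then Condition 1 yields $\pi(C_G(x))=\pi(G)$, contrary to Item 1.

(3) The group $D$ acts on $C_T(x)$. If $C_T(x)\neq1$, then $tuv\in\omega(G)$ by Lemma~\ref{l:standard}(1).
\end{proof}

By Item 2, Lemma~\ref{l:noncyclic} applies to every nontrivial Hall subgroup of $G$. Fix a minimal normal subgroup $P$ of $G$, say a $p$-group, and a Hall $p'$-subgroup $H$ of $G$.

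\begin{lemma}\label{l:faithful}
$C_H(P)=1$.
\end{lemma}

\begin{proof}
Otherwise $C_H(P)$ includes a minimal normal subgroup $Q$ of $H$, say a $q$-group. Let $J$ be a Hall $\{r,s\}$-subgroup of $H$. We will use only that $P$ and $Q$ are nontrivial, abelian, normalized by $J$, and commute with each other, so their roles are symmetric. By Condition 2,
\begin{equation}\label{eq:PQ}
C_P(g)=1\quad\text{or}\quad C_Q(g)=1\qquad\text{for every } g\in J^\#.
\end{equation}
In particular, $C_J(P)\cap C_J(Q)=1$.

Suppose that $|J|$ is even, say $r=2$, and take a subgroup $\Z_2^2$ of $J$. By \eqref{eq:PQ}, two of its three involutions have no nontrivial fixed points on the same group, say on $Q$, and therefore invert it. Their product $w$ centralizes $Q$, and so inverts $P$ by \eqref{eq:PQ}. Hence $[w,J]\leqslant C_J(P)\cap C_J(Q)=1$. Thus $w$ centralizes both $Q$ and a subgroup $\Z_s^2$ of $J$, contrary to Lemma~\ref{l:basic}(3).

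So $|J|$ is odd. By Lemma~\ref{l:noncyclic}, $J$ has a noncyclic normal subgroup $R$ of prime power order, say an $r$-group. Put $Z=Z(R)$ and take a subgroup $E\simeq\Z_s^2$ of $J$. By Lemma~\ref{l:standard}(1), there are $x,y\in E^\#$ with $C_P(x)\neq1$ and $C_Q(y)\neq1$. By \eqref{eq:PQ}, we have $C_Q(x)=C_P(y)=1$, whence $xy\neq1$; by \eqref{eq:PQ} and symmetry, we may assume that $C_Q(xy)=1$.

Lemma~\ref{l:key} shows that $x$ and $xy$ act trivially on $Z/C_Z(Q)$, and hence so does $y$. By the same lemma, $[Z,y]$ centralizes $P$. Therefore $[Z,y]\leqslant C_J(P)\cap C_J(Q)=1$. Now $C_Z(Q)$, $\langle y\rangle$, and $C_Q(y)$ commute pairwise, so $C_Z(Q)=1$ by Condition 2. This gives $[Z,x]=1$, and in the same way $C_Z(P)=1$. Since every nontrivial normal subgroup of $R$ meets $Z$ nontrivially, $R$ acts faithfully on $P$ and on $Q$.

By Lemma~\ref{l:standard}(3), $R$ has a normal subgroup $B\simeq\Z_r^2$. As $y$ centralizes $Z$ and $C_Q(y)\neq1$, Lemma~\ref{l:basic}(3) shows that $B\not\leqslant Z$. Choose $b\in B$ and $g\in R$ that do not commute. The group $B/(B\cap Z)$ has order $r$, so it is central in $R/(B\cap Z)$, and $[g,b]\in Z$. Thus $b$ normalizes the abelian group $A=Z\langle g\rangle$, and $1\neq[A,b]\leqslant R$. But $[A,b]$ centralizes $P$ or $Q$ by \eqref{eq:PQ} and Lemma~\ref{l:key}, a contradiction.
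\end{proof}

We now choose the notation anew, keeping $P$ and $H$. By Lemma~\ref{l:noncyclic}, we may name the primes so that $H$ has a noncyclic normal $q$-subgroup $Q$, and a Hall $\{r,s\}$-subgroup $J$ of $H$ has a noncyclic normal $r$-subgroup $R$. Let $E\simeq\Z_s^2$ be a subgroup of $J$.

Observe that $R$ includes $\Z_r^2$. Indeed, otherwise $r=2$ and $R$ has a unique involution $z$ by Lemma~\ref{l:standard}(4). Since $z$ centralizes $E$, Lemma~\ref{l:basic}(3) yields $C_P(z)=C_Q(z)=1$. Then $Z(Q)$ centralizes $P$ by Lemma~\ref{l:key}, contrary to Lemma~\ref{l:faithful}.

\begin{lemma}\label{l:fixed}
$C_P(e)\neq1$ for every $e\in E^\#$.
\end{lemma}

\begin{proof}
If $C_P(e)=1$, then $e$ centralizes $Z(Q)$ and $Z(R)$ by Lemmas~\ref{l:key} and~\ref{l:faithful}. In particular, $C_Q(e)\neq1$, so $[R,e]\neq1$ by Lemma~\ref{l:basic}(3). Being normal in $R$, the subgroup $[R,e]$ contains an element $z\in Z(R)$ of order $r$. The subgroup $C_J(Z(Q))$ is normal in $J$ and contains $e$, so it includes $[R,e]$. Thus $ze$ has order $rs$ and centralizes $Z(Q)$, contrary to Condition 2.
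\end{proof}

\begin{lemma}\label{l:commute}
$R$ centralizes $Q$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{l:fixed} and~\ref{l:basic}(1),
\begin{equation}\label{eq:QR}
C_Q(e)=1\quad\text{or}\quad C_R(e)=1\qquad\text{for every } e\in E^\#.
\end{equation}
Some element of $E^\#$ has a nontrivial fixed point on $Q$ by Lemma~\ref{l:standard}(1), so $C_R(E)=1$.

Take any $e\in E^\#$ and put $A=C_R(e)$. By Lemmas~\ref{l:fixed} and~\ref{l:basic}(3), $A$ does not include $\Z_r^2$. Hence $A$ is cyclic, for otherwise it would have a unique involution, which would lie in $C_R(E)$. In particular, $A\neq R$, and Lemma~\ref{l:standard}(1) provides $f\in E\setminus\langle e\rangle$ with $C_R(f)\neq1$. Then $C_Q(f)=1$ by \eqref{eq:QR}. Moreover, $f$ normalizes $A$ and $C_A(f)=C_R(E)=1$. By Lemma~\ref{l:key}, $A$ centralizes $Q$. Since the subgroups $C_R(e)$ with $e\in E^\#$ generate $R$, the lemma follows.
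\end{proof}

As $R$ includes $\Z_r^2$, Lemmas~\ref{l:commute} and~\ref{l:basic}(3) show that $C_P(x)=1$ for every $x\in Q$ of order $q$. By Items 1 and 4 of Lemma~\ref{l:standard}, the noncyclic group $Q$ is then a $2$-group with a unique involution. This involution is central in $H$, and $H$ has an element of order $rs$ by Condition 1. Hence $2rs\in\omega(G)$, contrary to Condition 2. Theorem~\ref{th:criterion} is proved.

\end{document}
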